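# Homogenization of Bellman equations in perforated domains without a compatibility condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenize uniformly elliptic Bellman equations in periodically perforated domains, with a nonlinear oblique condition on the holes and a drift of order $1/\varepsilon$. We impose no compatibility or centering condition and no restriction on the size of the holes. The limit is governed by a compact convex set $K$ of effective drifts. If $0\notin K$, it solves a transport problem. If $0\in K$, it solves an obstacle problem with a gradient constraint on a subspace determined by $K$, and the effective operator is a critical value in the sense of weak KAM theory. The compatibility condition is the case $K=\{0\}$. For nonconvex operators, homogenization can fail even under that condition.

## 1. Introduction

Let $U\subset\mathbb R^n$ be a periodic open set and $\Omega$ a bounded open set. We study

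$$
\begin{cases}
\sup_\alpha\{L^\alpha_\varepsilon u_\varepsilon+f^\alpha(x,x/\varepsilon,u_\varepsilon)\}=0&\text{in }\Omega\cap\varepsilon U,\\
\sup_\alpha G^\alpha_\varepsilon u_\varepsilon=0&\text{on }\Omega\cap\varepsilon\partial U,\\
u_\varepsilon=g&\text{on }\partial\Omega\cap\varepsilon\bar U,
\end{cases}\tag{1.1}
$$

where
$$L^\alpha_\varepsilon=a^\alpha(x/\varepsilon):D^2+\varepsilon^{-1}b^\alpha(x/\varepsilon)\cdot D,\qquad G^\alpha_\varepsilon=\gamma^\alpha(x/\varepsilon)\cdot D.$$
We omit the subscript when $\varepsilon=1$. Even if $b^\alpha=0$, reflection at the holes generally creates a drift of order $1/\varepsilon$.

### Previous results

Without holes or large drift, fully nonlinear uniformly elliptic equations homogenize whether or not they are convex (Evans [9]; see [19] for recent work). Neumann holes are classical for equations in divergence form [6].

With a large drift, the theory assumes a *centering condition*: the effective drift vanishes. See Bensoussan–Lions–Papanicolaou [4] for linear equations, Pardoux [18] for semilinear ones, and Jing–Zhang [11] for rates. For a single linear diffusion, a nonzero effective drift can be removed by a moving frame [5]. This is impossible when different controls produce different drifts.

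For holes in nondivergence form, Lee and Yoo [14] treated a linear principal part and a linear oblique condition. They assumed the analogue of centering, which they call the *compatibility condition*, and sufficiently small spherical holes. Lee [13] discusses the extension to control and games with nonlinear Neumann data, again under a compatibility condition. I know of no earlier convergence theorem for the general problem (1.1) without such a condition.

### Assumptions

* **(A1)** $U$ is connected and $\mathbb Z^n$-periodic, with smooth boundary and inner normal $\nu$. The case $U=\mathbb R^n$ is allowed.
* **(A2)** $a^\alpha(y),b^\alpha(y),\gamma^\alpha(y),f^\alpha(x,y,r)$ are smooth and periodic in $y$. They and all their derivatives are locally bounded, uniformly in $\alpha$. For some $\lambda>0$, $a^\alpha\ge\lambda I$ and $\gamma^\alpha\cdot\nu\ge\lambda$. Also $g\in C(\mathbb R^n)$.
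* **(A3)** $\partial_rf^\alpha\le-\kappa$ for some $\kappa\ge0$. We require $\kappa>0$ only if $0$ is an interior point of the set $K$ defined below.

A function is *classical* if it is $C^2$ in $\varepsilon U$ and $C^1$ up to $\varepsilon\partial U$. It is a *strict supersolution* if both suprema in (1.1) are bounded above by a negative constant. An *upper barrier* is a function on a neighborhood of $\bar\Omega\cap\varepsilon\bar U$ in $\varepsilon\bar U$ that exceeds $g$ on $\partial\Omega$ and is locally a finite minimum of classical strict supersolutions. Strict subsolutions and lower barriers are defined symmetrically.

Holes may meet $\partial\Omega$ tangentially, so we take the Dirichlet condition in Perron's sense. A *solution* of (1.1) satisfies the first two lines classically in $\Omega_\varepsilon=\Omega\cap\varepsilon\bar U$ and lies between all lower and upper barriers. By the maximum principle, this includes every classical solution that attains $g$ continuously. Solutions exist for small $\varepsilon$ (Section 8), and our results hold for any choice of them. Convergence is always measured on $\Omega_\varepsilon$.

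### The effective objects

We say that $\phi$ has *slope* $p$ if $\phi-p\cdot y$ is periodic. There is a unique constant $H(p)$ for which
$$\sup_\alpha L^\alpha\phi_p=H(p)\ \text{ in }U,\qquad \sup_\alpha G^\alpha\phi_p=0\ \text{ on }\partial U$$
has a solution of slope $p$. We show that $H$ is the support function of a compact convex set $K$. Let $\mathcal C$ be the closed cone generated by $K$. The compatibility condition of [14] says that $K=\{0\}$.

Suppose $0\in K$. Let
$$N=\{H=0\},\qquad E=\operatorname{span}N,$$
and let $\pi$ be the orthogonal projection onto $E$. The cones $N$ and $\mathcal C$ are polar to each other, so $E^\perp\subset\mathcal C$. Also, $E=\{0\}$ exactly when $0\in\operatorname{int}K$.

We prove that the correctors are linear on $N$: there is $\Phi:\bar U\to E$ with $\phi_p=p\cdot\Phi$ for $p\in N$. Put $\hat a^\alpha=D\Phi\,a^\alpha D\Phi^T$. For a symmetric matrix $M$ on $E$, extended by zero to $E^\perp$, define
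$$\mathcal H(M,q,x,r)=\inf_\phi\ \sup_{\alpha,y}\{L^\alpha\phi+\hat a^\alpha:M+f^\alpha(x,y,r)\}.\tag{1.2}$$
The infimum is over $\phi\in C^2(\bar U)$ of slope $q$ with $\sup_\alpha G^\alpha\phi\le0$. For compact $\Sigma\subset\mathbb R^n$, define
$$\mathcal F(M,\Sigma,r)=\inf_{\theta\in C^\infty(\mathbb R^n)}\ \max_{x\in\Sigma}\mathcal H(M,D\theta(x),x,r).\tag{1.3}$$
This is the inf–max formula for Mañé's critical value [7].

Write $\Lambda_\xi=\Lambda\cap\pi^{-1}(\xi)$ for the slices of a set $\Lambda$. For $\xi\in\pi\Omega$ and $p\in E$, set
$$\bar F(M,\xi,r)=\mathcal F(M,\bar\Omega_\xi,r),\qquad \bar g(\xi)=\max_{(\partial\Omega)_\xi}g,\qquad h(p)=\max_{e\in\mathcal C\cap E,\ |e|=1}p\cdot e,$$
with $\max\emptyset=-\infty$. Then $h(p)\le0$ if and only if $p\in N$.

### Results

**Theorem 1.** *Assume (A1)–(A3), and let $\Omega$ be convex. Then $u_\varepsilon$ converges locally uniformly to a function $u\in C(\Omega)$.*

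*(a) If $0\notin K$, then $u(x)=\max\{g(x'):x'\in\partial\Omega\cap(x+\mathcal C)\}$.*

*(b) If $0\in K$, then $u=\bar u\circ\pi$, where $\bar u$ is a viscosity solution of*
$$\max\{\bar F(D^2\bar u,\xi,\bar u),\ h(D\bar u),\ \bar g-\bar u\}=0\quad\text{in }\pi\Omega.\tag{1.4}$$
*It is the least bounded lower semicontinuous supersolution $v$ of (1.4) that satisfies*
$$\liminf_{\Omega\ni x\to x_0}v(\pi x)\ge g(x_0)\quad\text{for all }x_0\in\partial\Omega.\tag{1.5}$$

Throughout, supersolutions satisfy "$\le0$". In a nonconvex domain, locally uniform convergence already fails for $\Delta+\varepsilon^{-1}\partial_1$, whose limit may be discontinuous. For such domains we prove the following.

**Theorem 2.** *Assume (A1)–(A3).*

*(a) Let $K=\{0\}$, and let $\Omega$ satisfy an exterior sphere condition. Then $\bar F$ is a uniformly elliptic Bellman operator on $\mathbb R^n$, and $u_\varepsilon$ converges uniformly to the unique viscosity solution of $\bar F(D^2u,x,u)=0$ in $\Omega$, $u=g$ on $\partial\Omega$.*

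*(b) Let $0\in K$. Let $\rho$ be smooth, with $\{\rho\le1\}$ compact and $D\rho\ne0$ on $\{0\le\rho\le1\}$. For all but countably many $t\in(0,1)$, the solutions in $\Omega^t=\{\rho<t\}$ converge in every $L^p$, $p<\infty$, to the function (6.1).*

For smooth data, part (a) extends [14] to Bellman operators, nonlinear boundary conditions and arbitrary holes. If $K\neq\{0\}$, the limit in Theorem 1 is monotone in some direction. Thus compatibility is necessary as well as sufficient for the limit to attain all boundary data.

Convexity of the operator cannot be dropped.

**Theorem 3.** *Let $n\ge2$, let $U$ be the complement of the closed balls of any fixed radius less than $1/2$ centered on $\mathbb Z^n$, and let $\Omega=(-\frac12,\frac12)^n$. There are a smooth $g$ and a uniformly elliptic $F(M)$ such that the solutions of*
$$F(D^2u_\varepsilon)=u_\varepsilon\ \text{ in }\Omega\cap\varepsilon U,\qquad \partial_\nu u_\varepsilon=0\ \text{ on }\Omega\cap\varepsilon\partial U,\qquad u_\varepsilon=g\ \text{ on }\partial\Omega$$
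*have no limit, even in $L^1$. The operator $F$ satisfies the compatibility condition. It is odd, homogeneous of degree one, rotation invariant, and arbitrarily close to the Laplacian in Lipschitz norm.*

**Example.** Take Pucci's operator $\mathcal M^+$, with distinct ellipticity constants, and the Neumann condition. Multiples of the Laplacian have zero effective drift, so $0\in K$. For $p\in N$, Lemma 7 below shows that $\phi_p$ is harmonic. Together with $\mathcal M^+(D^2\phi_p)=0$, this forces $D^2\phi_p=0$. Hence $N=\{p:p\cdot\nu\equiv0\}$. For convex $\Omega$, Theorem 1 gives:

* With spherical holes, the solutions of $\mathcal M^+(D^2u)-u+f(x)=0$ converge to the constant $\max\{\max_{\bar\Omega}f,\max_{\partial\Omega}g\}$.
* With circular cylindrical holes parallel to $e_3$ in $\mathbb R^3$, the solutions of $\mathcal M^+(D^2u)=0$ converge to the least concave function of $x_3$ that dominates $g$ on $\partial\Omega$.

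### Method

The upper bound uses Evans's perturbed test functions, once $\Phi$ is known to exist. The main difficulty is the lower bound. It requires constructing the function $\theta$ in (1.3), a term of order $\varepsilon$ in $u_\varepsilon$ for which we have no a priori bound.

For each feedback control, we take a convex envelope of $u_\varepsilon$ in the harmonic coordinates of that feedback. Convex envelopes are known to preserve supersolutions in other settings [1]. The key point here is that the envelopes for all relevant feedbacks agree up to $o(\varepsilon)$. They therefore yield a single $\theta$ that works for every control.

## 2. Cell problems

### Classical estimates

We use two facts about oblique problems, from Lieberman–Trudinger [17] and Lieberman [15, 16]; see also [3] for local gradient bounds. The estimates are local, so the theory applies on the compact manifolds $\bar U/k\mathbb Z^n$.

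**(T1) Harnack and Hölder estimates.** For each $R$ there are $R',C,\sigma>0$ with the following property. Let $y_1\in\bar U$, let $\eta\ge0$, and let $w\ge0$ be classical in $\bar U\cap B_{R'}(y_1)$. If $\inf_\alpha L^\alpha w\le\eta$ and $\inf_\alpha G^\alpha w\le\eta$, then
$$\|w\|_{L^\sigma(U\cap B_R(y_1))}\le C(w(y_1)+\eta).$$
If also $\sup_\alpha L^\alpha w\ge-\eta$ and $\sup_\alpha G^\alpha w\ge-\eta$, the same bound holds for the $C^\sigma$ norm. This form follows from the local estimates by chaining in the connected set $U$.

**(T2) Solvability and regularity.** For periodic data as in (A2) with $\partial_r\ell^\alpha\le-c<0$, the problem
$$\sup_\alpha\{L^\alpha w+\ell^\alpha(y,w)\}=0,\qquad\sup_\alpha\gamma^\alpha\cdot(q+Dw)=0$$
has a periodic classical solution. Bounded solutions satisfy local $C^{1,\sigma}$ estimates up to $\partial U$ and interior $C^{2,\sigma}$ estimates, independent of $c$. By scaling, $|D^2w|\le C\operatorname{dist}(y,\partial U)^{\sigma-1}$.

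Applying (T1) to $w-\min w$ gives:

**(MP)** A periodic classical function with $\inf_\alpha L^\alpha w\le0$ and $\inf_\alpha G^\alpha w\le0$ is constant.

Fix a smooth periodic function $d$ with $Dd=\nu/\lambda$ on $\partial U$. Then $G^\alpha d\ge1$.

### Feedbacks and duality

A *feedback* $z$ is a pair of finite smooth periodic partitions of unity, $(z_\alpha)$ on $\bar U$ and $(z'_\alpha)$ on $\partial U$. We write
$$L_z=\sum z_\alpha L^\alpha,\qquad f_z=\sum z_\alpha f^\alpha,\qquad G_z=\sum z'_\alpha G^\alpha,$$
and similarly for other data. Constants are independent of $z$ unless $z$ has been fixed.

**Lemma 4.** *Let $\ell^\alpha(y)$ be periodic and smooth, uniformly in $\alpha$. There is a unique $c$ for which*
$$\sup_\alpha(L^\alpha\phi+\ell^\alpha)=c,\qquad\sup_\alpha G^\alpha\phi=0\tag{2.1}$$
*has a classical solution of slope $q$. The solution is unique up to constants, and*
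$$|c|+[\phi-q\cdot y]_{C^\sigma}\le C\big(|q|+\sup_\alpha\|\ell^\alpha\|_\infty\big).$$
*The same holds for each single pair $(L_z,G_z)$, with the same $C$.*

*Proof.* We use a vanishing discount, as in [9, 14]. Let $k=|q|+\sup\|\ell^\alpha\|_\infty$. By (T2), solve (2.1) for $\phi=q\cdot y+w$ with $c$ replaced by $\delta w$. Comparison with $\pm(C_1k/\delta-C_2kd)$ gives $|\delta w|\le Ck$. Then (T1) gives $\|w-\min w\|_{C^\sigma}\le Ck$. Let $\delta\to0$, using the estimates in (T2). Uniqueness follows by applying (MP) to a difference of solutions. ∎

Let $Y=\bar U/\mathbb Z^n$. By the Fredholm alternative, there is a unique pair of smooth densities with $\int_Ym_z=1$ and
$$\int_Ym_zL_zw+\int_{\partial Y}\mu_zG_zw=0\qquad\text{for all }w\in C^2(Y).$$
Both are positive, by the maximum principle and Hopf's lemma for the adjoint problem; in fact $\mu_z=m_z\,(a_z\nu\cdot\nu)/(\gamma_z\cdot\nu)$. Put
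$$\langle\ell\rangle_z=\int_Ym_z\ell,\qquad\beta_z=\int_Ym_zb_z+\int_{\partial Y}\mu_z\gamma_z.$$
For the pair $(L_z,G_z)$, the constant in Lemma 4 is $\beta_z\cdot q+\langle\ell\rangle_z$. By (MP) and approximation of $\ell$, every classical $\phi$ of slope $q$ and every continuous periodic $\ell$ satisfy
$$L_z\phi+\ell\le c,\quad G_z\phi\le0\quad\Longrightarrow\quad\beta_z\cdot q+\langle\ell\rangle_z\le c.\tag{2.2}$$
The same holds with all inequalities reversed.

The set $\{\beta_z\}$ is convex, by the usual mixing of occupation measures [2]. Indeed, given $z_1,z_2$, put $m=tm_{z_1}+(1-t)m_{z_2}$ and $\mu=t\mu_{z_1}+(1-t)\mu_{z_2}$. Mix the two feedbacks, giving $z_1$ the weight $tm_{z_1}/m$ inside and $t\mu_{z_1}/\mu$ on the boundary. The new feedback has densities $(m,\mu)$ and drift $t\beta_{z_1}+(1-t)\beta_{z_2}$.

**Lemma 5.** *For a bounded equicontinuous periodic family $\ell^\alpha$, and $\phi$ ranging as in (1.2),*
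$$\inf_\phi\sup_{\alpha,y}(L^\alpha\phi+\ell^\alpha)=\sup_z\{\beta_z\cdot q+\langle\ell_z\rangle_z\}.$$
*For smooth data, both sides equal the constant in (2.1).*

*Proof.* The inequality $\ge$ is (2.2). Both sides are 1-Lipschitz in $\ell$ for the uniform norm, so we may assume the data are smooth.

Let $\phi$ solve (2.1), and set $\phi^t(y)=\phi(y+tDd(y))$ for small $t>0$. The point $y+tDd(y)$ has distance at least $t/C$ from $\partial U$. So $\phi^t\in C^2(\bar U)$, and by (T2) it solves both equations in (2.1) up to an error $\eta=Ct^\sigma$. The competitor $\phi^t-\eta d$ shows that the left side is at most $c+C\eta$.

Choose nearly optimal controls locally and patch them by partitions of unity. This gives $z$ with $L_z\phi^t+\ell_z\ge c-2\eta$ and $G_z\phi^t\ge-2\eta$. The reverse of (2.2), applied to $\phi^t+2\eta d$, shows that the right side is at least $c-C\eta$. ∎

In particular, $H$ is the support function of the compact convex set
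$$K=\overline{\{\beta_z: z\text{ a feedback}\}}.$$

### Harmonic coordinates

Fix $y_0\in U$ and normalize $\phi_p(y_0)=p\cdot y_0$. Let $\Phi_z:\bar U\to\mathbb R^n$ solve
$$L_z\Phi_z=\beta_z,\qquad G_z\Phi_z=0,\qquad \Phi_z-y\text{ periodic},\qquad\Phi_z(y_0)=y_0.$$
Then $\|\Phi_z-y\|_{C^\sigma}\le C$. Put
$$Q_z=D\Phi_za_zD\Phi_z^T,\qquad A_z=\langle Q_z\rangle_z,\qquad X_z(x)=\varepsilon\Phi_z(x/\varepsilon).$$
For smooth $P$, the chain rule gives
$$L_{z,\varepsilon}[P(X_z)]=\varepsilon^{-1}\beta_z\cdot DP(X_z)+Q_z(x/\varepsilon):D^2P(X_z),\qquad G_{z,\varepsilon}[P(X_z)]=0.\tag{2.3}$$
We have no pointwise bound on $Q_z$ that is uniform in $z$. The next lemma replaces it.

**Lemma 6.** *(i) We have $|A_z|\le C$. The periodic solution of $L_zw+Q_z:M=A_z:M$, $G_zw=0$ satisfies $\operatorname{osc}w\le C|M|$.*

*(ii) There is $c_0>0$ such that $A_ze\cdot e+|\beta_z\cdot e|\ge c_0$ for all $z$ and all unit vectors $e$.*

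*Proof.* (i) Let $v=\Phi_z-y$. The functions $v$, $L_zv$ and $G_zv$ are uniformly bounded. So, for large $C_1$,
$$L_z(|v|^2+C_1d)\ge2\lambda|Dv|^2-C,\qquad G_z(|v|^2+C_1d)\ge0.$$
By (2.2), $\langle|Dv|^2\rangle_z\le C$. Hence $|A_z|\le C$.

The function $W=\frac12M\Phi_z\cdot\Phi_z+w-\min w$ satisfies
$$L_zW=A_z:M+M\Phi_z\cdot\beta_z,\qquad G_zW=0.$$
Apply (T1) to $W+C|M|$, centered at a minimum point of $w$ in the unit cube. This bounds $\operatorname{osc}w$.

(ii) Take $M=e\otimes e$. Then $W=\frac12(e\cdot\Phi_z)^2+O(1)$. Given $\eta\in(0,1)$, choose $y_1$ with $W(y_1)\le\inf W+\eta$. Then $|e\cdot\Phi_z(y_1)|\le C$. Since $\Phi_z(y_1+k)=\Phi_z(y_1)+k$ for $k\in\mathbb Z^n$, some $k$ of bounded length satisfies $W(y_1+k)\ge\inf W+1$. Applying (T1) to $W-\inf W$ gives
$$1\le C(\eta+A_ze\cdot e+|\beta_z\cdot e|).$$
Let $\eta\to0$. ∎

**Lemma 7 (rigidity).** *Suppose $0\in K$. There is a classical $\Phi:\bar U\to E$, with $\Phi-\pi y$ periodic, such that $\phi_p=p\cdot\Phi$ for all $p\in N$. Moreover, uniformly over feedbacks,*
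$$\|\pi\Phi_z-\Phi\|_\infty+|\pi A_z\pi-\langle\hat a_z\rangle_z|\to0\qquad\text{as }|\pi\beta_z|\to0.$$

*Proof.* Fix $p\in N$. Put $\tau=-p\cdot\beta_z\ge0$ and $w=\phi_p-p\cdot\Phi_z$. Then $w$ is periodic, $L_zw\le\tau$ and $G_zw\le0$. By (T1), $\|w-\min w\|_{L^\sigma(Y)}\le C\tau$. Since $w$ is bounded in $C^\sigma$ and $w(y_0)=0$, it follows that $\|w\|_\infty\to0$ as $\tau\to0$.

There are feedbacks with $\beta_z\to0$. Along them $\pi\Phi_z$ converges uniformly, because $N$ spans $E$. The limit $\Phi$ satisfies $p\cdot\Phi=\phi_p$ for $p\in N$, and is therefore classical.

Finally, $\tilde w=\max w-w$ satisfies $L_z(\tilde w^2)\ge2\lambda|Dw|^2-C\tau$ and $G_z(\tilde w^2)\ge0$. So $\langle|Dw|^2\rangle_z\le C\tau$ by (2.2). Apply this to a basis of $E$ contained in $N$, and use the Cauchy–Schwarz inequality and the boundedness of $D\Phi$. ∎

### Properties of the effective operators

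Suppose $0\in K$. By Lemma 5,
$$\mathcal H(M,q,x,r)=\sup_z\{\beta_z\cdot q+\langle\hat a_z\rangle_z:M+\langle f_z(x,\cdot,r)\rangle_z\}.\tag{2.4}$$
So $\mathcal H$ is convex in $(M,q)$, nondecreasing in $M$ and nonincreasing in $r$. It is Lipschitz in all variables when $(x,r)$ is bounded. It does not increase when an element of $N$ is added to $q$.

Consequently $\mathcal F$ is convex and nondecreasing in $M$, nonincreasing in $r$, and nondecreasing in $\Sigma$. It is finite because $0\in K$. If $S(x)=tx+x_1$ with $t>0$, the substitution $\theta\mapsto t^{-1}\theta\circ S$ gives
$$|\mathcal F(M,S\Sigma,r)-\mathcal F(M,\Sigma,r')|\le C\big(\max_\Sigma|Sx-x|+|r-r'|\big).\tag{2.5}$$
Here the sets and $r,r'$ stay bounded, and $C$ is independent of $M$.

Fix $p_0$ in the interior of $N$ relative to $E$, with $|p_0|=1$ if $E\ne\{0\}$. Since $N$ contains a ball of $E$ of some radius $c_1>0$ about $p_0$,
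$$\beta\cdot p_0\le-c_1|\pi\beta|\qquad\text{for all }\beta\in K.\tag{2.6}$$

Fix a ball $B_R$ containing the closures of all domains considered. There are $q_0\in\mathbb R^n$ and a polynomial $s$ in $\pi x$, with $s>0$ and $Ds\in N$ on $B_R$, such that
$$\mathcal H(M+tD^2s,\,q+tq_0,\,x,\,r+ts(x))\le\mathcal H(M,q,x,r)-t\qquad(t\ge0,\ x\in B_R).\tag{2.7}$$
If $E=\{0\}$, take $s=1/\kappa$ and $q_0=0$. Otherwise, Lemmas 6 and 7 and (2.6) give $T>0$ such that
$$\langle\hat a_z\rangle_zp_0\cdot p_0-T\beta_z\cdot p_0\ge c_0/2\qquad\text{for all }z.$$
Then take $s=c_0^{-1}\big(5R^2-(R-p_0\cdot x)^2\big)$ and $q_0=2Tp_0/c_0$.

## 3. Construction of supersolutions

Suppose $0\in K$. A smooth function $\psi$ is *admissible* on a compact set $\Lambda$ if $D\psi\in N$ near $\Lambda$ and, for each $\xi\in\pi\Lambda$, there is a smooth $\theta$ with
$$\mathcal H(D^2\psi,D\theta,x,\psi)<0\tag{3.1}$$
on $\Lambda_\xi$.

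**Proposition 8.** *If $\psi$ is admissible on $\Lambda$, then for small $\varepsilon$ there are classical strict supersolutions $\Psi_\varepsilon$ on a fixed neighborhood of $\Lambda$ with $\Psi_\varepsilon\to\psi$ uniformly.*

*Proof.* A function $\theta$ that works on one slice also works on nearby slices. Choose finitely many such $\theta_i$ and a subordinate partition of unity $\chi_i$ near $\pi\Lambda$. Put $\theta=\sum\chi_i(\pi x)\theta_i+Tp_0\cdot x$. Then
$$D\theta=\sum\chi_iD\theta_i+\Big(Tp_0+\sum\theta_iD\chi_i\Big).$$
The bracket lies in $N$ for large $T$. By convexity, (3.1) holds on all of $\Lambda$ with this $\theta$.

At each $x\in\Lambda$, choose a nearly optimal competitor in (1.2) and subtract a small multiple of $d$. Patch the periodic parts by a partition of unity in $x$. We obtain $\eta>0$ and $w(x,y)$, smooth in $x$ and periodic and $C^2(\bar U)$ in $y$, such that for all $\alpha$ and all $x$ near $\Lambda$,
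$$L^\alpha_yw+b^\alpha\cdot D\theta+\hat a^\alpha:D^2\psi+f^\alpha(x,y,\psi)\le-\eta,\qquad\gamma^\alpha\cdot(D\theta+D_yw)\le-\eta.$$
With $v=\Phi-\pi y$, set
$$\Psi_\varepsilon(x)=\psi\big(x+\varepsilon v(x/\varepsilon)\big)+\varepsilon\theta(x)+\varepsilon^2w(x,x/\varepsilon).$$
Locally $\psi$ depends only on $\pi x$, so the first term is locally a smooth function of $\varepsilon\Phi(x/\varepsilon)$. Applying $L^\alpha_\varepsilon$ and $G^\alpha_\varepsilon$ to it gives, respectively,
$$\varepsilon^{-1}D\psi\cdot L^\alpha\Phi+\hat a^\alpha:D^2\psi\qquad\text{and}\qquad D\psi\cdot G^\alpha\Phi,$$
with derivatives of $\psi$ taken at $x+\varepsilon v$. Since $D\psi\in N$, Lemma 7 gives $D\psi\cdot L^\alpha\Phi\le0$ and $D\psi\cdot G^\alpha\Phi\le0$. Therefore
$$L^\alpha_\varepsilon\Psi_\varepsilon+f^\alpha(x,x/\varepsilon,\Psi_\varepsilon)\le-\eta+C\varepsilon,\qquad G^\alpha_\varepsilon\Psi_\varepsilon\le-\eta\varepsilon+C\varepsilon^2.\qquad∎$$

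**Corollary 9.** *For any $K$ and small $\varepsilon$, there are functions $S_\varepsilon$ near $\bar\Omega$, with $C^{-1}\le S_\varepsilon\le C$, such that $tS_\varepsilon$ and $-tS_\varepsilon$ are upper and lower barriers for all $t\ge t_0$. The constants $C,t_0$ are independent of $\varepsilon$. In particular, $u_\varepsilon$ is uniformly bounded.*

*Proof.* If $0\in\operatorname{int}K$, take $S_\varepsilon=1-\varepsilon^3d(x/\varepsilon)$ and use $\kappa>0$. Otherwise it suffices to find a strict supersolution for $f^\alpha\equiv\frac12$ with the stated bounds. If $0\in\partial K$, then $s$ is admissible for this $f$ by (2.7), and Proposition 8 applies. If $0\notin K$, choose $p$ with $H(p)<0$ and take $S_\varepsilon=C+\varepsilon\phi_p(x/\varepsilon)-\varepsilon^2d(x/\varepsilon)$. ∎

## 4. Lower limits

In this section $\Omega$ is any bounded open set. For $x\in\bar\Omega$, let $u^*(x)$ and $u_*(x)$ be the upper and lower limits of $u_\varepsilon(x')$ as $\varepsilon\to0$ and $\Omega_\varepsilon\ni x'\to x$.

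Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$, extended by $+\infty$ in the holes, has a $\Gamma$-limit $\underline u$ in $\Omega$. This means:

* $\liminf u_\varepsilon(x_\varepsilon)\ge\underline u(x)$ whenever $x_\varepsilon\to x$;
* each $x$ has a *recovery sequence* $x_\varepsilon\to x$ with $u_\varepsilon(x_\varepsilon)\to\underline u(x)$.

Every such $\underline u$ is bounded and lower semicontinuous, and $\underline u\ge u_*$. At any prescribed point, some $\Gamma$-limit equals $u_*$. We fix one $\Gamma$-limit and its subsequence.

We will use the following observation. Suppose $\Psi$ is smooth, $G_{z,\varepsilon}\Psi>0$, and $u_\varepsilon-\Psi$ has a local minimum at $x\in\Omega_\varepsilon$. Then $x\notin\varepsilon\partial U$, because $G_{z,\varepsilon}u_\varepsilon\le0$. Hence
$$L_{z,\varepsilon}\Psi(x)+f_z(x,x/\varepsilon,u_\varepsilon(x))\le0.\tag{4.1}$$

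**Lemma 10.** *Locally in $\Omega$, $\underline u$ is nonincreasing in every direction of $\mathcal C$. If $0\in K$, it is therefore locally constant along $E^\perp$.*

*Proof.* Fix $z$, and let $\underline u-P$ have a strict local minimum at $x_0$, with $P$ smooth. Use $\Psi=P(X_z)+\varepsilon^2d(x/\varepsilon)$ in (4.1), at minimum points converging to $x_0$. Multiplying by $\varepsilon$ and using (2.3), we get $\beta_z\cdot DP(x_0)\le0$.

So $\beta_z\cdot D\underline u\le0$ in the viscosity sense, which means that $\underline u$ is nonincreasing along $\beta_z$. Lower semicontinuity extends this to the closed cone $\mathcal C$. ∎

The next proposition is the central step.

**Proposition 11.** *Suppose $0\in K$. Let $\Sigma$ be a nonempty compact subset of $\Omega\cap\pi^{-1}(\xi_0)$. Let $P$ be a quadratic polynomial on $E$ such that $\underline u\ge P\circ\pi$ near $\Sigma$, with equality on $\Sigma$. Then*
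$$\mathcal F(D^2P,\Sigma,P(\xi_0))\le0.$$

*Proof.* Write $M=D^2P$, $r_0=P(\xi_0)$ and $\pi^\perp=I-\pi$. Let $\Sigma^t$ be the closed $t$-neighborhood of $\pi^\perp\Sigma$ in $E^\perp$. Fix a small $\delta>0$ and put
$$\Lambda=\{x:|\pi x-\xi_0|\le\delta,\ \pi^\perp x\in\Sigma^{3\delta}\}\subset\Omega,\qquad P_\delta(\xi)=P(\xi)-\tfrac\delta2|\xi-\xi_0|^2.$$
Then $\underline u\ge P\circ\pi$ on $\Lambda$. By Lemma 10, equality holds where $\pi x=\xi_0$.

Below, $C$ is independent of $\delta$. The symbols $o(\cdot)$ refer to $\varepsilon\to0$ with $\delta$ fixed, and are uniform in all other variables.

**Step 1: the envelopes.** By Lemma 7, choose $\tau_\varepsilon\in(0,\varepsilon^2]$ so that every $z$ in the nonempty set $\mathcal Z_\varepsilon=\{z:|\pi\beta_z|\le\tau_\varepsilon\}$ satisfies
$$\|\pi\Phi_z-\Phi\|_\infty+|\pi A_z\pi-\langle\hat a_z\rangle_z|\le\varepsilon.\tag{4.2}$$
For $j=(z,\zeta_0)\in\mathcal Z_\varepsilon\times\pi^\perp\Sigma$, let $w_j$ be a periodic solution of
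$$L_zw_j+Q_z:(M-\delta I)+f_z(\xi_0+\zeta_0,y,r_0)=c_j,\qquad G_zw_j=0.$$
By Lemmas 4 and 6, we may take $|w_j|\le C$. By (4.2),
$$c_j=\langle\hat a_z\rangle_z:M+\langle f_z(\xi_0+\zeta_0,\cdot,r_0)\rangle_z+O(\delta+\varepsilon).\tag{4.3}$$
On $\Lambda\cap\varepsilon\bar U$, define
$$F_j=u_\varepsilon-P_\delta(\pi X_z)-\varepsilon^2(w_j+\delta d)(x/\varepsilon),\qquad Z_j=\pi^\perp X_z.$$
By (4.2) and the bound on $\Phi_z-y$, for any two indices $j,j'$,
$$|F_j-F_{j'}|\le C\varepsilon^2,\qquad|Z_j(x)-\pi^\perp x|\le C\varepsilon.\tag{4.4}$$
For $\zeta$ in the convex hull of the range of $Z_j$, set
$$V_j(\zeta)=\min\Big\{\sum_it_i\big(F_j(x_i)+\tfrac\delta2|Z_j(x_i)-\zeta|^2\big):\ \sum_it_iZ_j(x_i)=\zeta\Big\}.$$
Here $x_i\in\Lambda\cap\varepsilon\bar U$, $t_i>0$ and $\sum t_i=1$. The minimum is attained, by compactness and Carathéodory's theorem. Expanding the square shows that $V_j+\frac\delta2|\zeta|^2$ is convex.

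**Step 2: location of the contact points.** We claim that $V_j$ is defined and is $o(1)$ on $\Sigma^{2\delta}$.

The liminf inequality and compactness give $u_\varepsilon-P\circ\pi\ge-o(1)$ on $\Lambda$. So $V_j\ge-o(1)$. For the upper bound, cover $\Sigma^{2\delta}$ by the interiors of finitely many small simplices in $\Sigma^{5\delta/2}$. For each vertex $\zeta'$, take a recovery sequence at $\xi_0+\zeta'$. Along it, $F_j\to0$ and $Z_j\to\zeta'$. These points are competitors for every $\zeta\in\Sigma^{2\delta}$ once $\varepsilon$ is small. Since the simplices can be arbitrarily small, the claim follows.

Fix $\zeta\in\Sigma^\delta$. By convexity there is $p\in E^\perp$ such that
$$W(\zeta')=V_j(\zeta)+p\cdot(\zeta'-\zeta)-\tfrac\delta2|\zeta'-\zeta|^2$$
lies below $V_j$ on its whole domain. The claim gives $t|p|\le o(1)+\delta t^2/2$ for all $0<t\le\delta$. Hence $p=o(1)$.

We have $W(Z_j)\le V_j(Z_j)\le F_j$ everywhere. Also,
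$$\sum t_i\big(W(\zeta_i)+\tfrac\delta2|\zeta_i-\zeta|^2\big)=V_j(\zeta)\qquad\text{whenever }\sum t_i\zeta_i=\zeta.\tag{4.5}$$
So $W(Z_j(x_i))=F_j(x_i)$ at every point $x_i$ of a minimizer for $V_j(\zeta)$. Since $V_j(\zeta)$ and $p$ are $o(1)$, this reads
$$\big(u_\varepsilon(x_i)-P(\pi x_i)\big)+\tfrac\delta2|x_i-\xi_0-\zeta|^2=o(1).$$
The first term is at least $-o(1)$. Therefore
$$x_i=\xi_0+\zeta+o(1),\qquad u_\varepsilon(x_i)=r_0+o(1).\tag{4.6}$$
In particular every $x_i$ is interior to $\Lambda$, however small its weight $t_i$.

**Step 3: an inequality for each envelope.** Let $|\zeta-\zeta_0|\le\delta$. The function
$$\Psi=P_\delta(\pi X_z)+W(\pi^\perp X_z)+\varepsilon^2(w_j+\delta d)(x/\varepsilon)$$
touches $u_\varepsilon$ from below at each $x_i$, and $G_{z,\varepsilon}\Psi\ge\varepsilon\delta$. The polynomial $P_\delta\circ\pi+W\circ\pi^\perp$ has Hessian $M-\delta I$. So (2.3), (4.1), (4.6) and $|\pi\beta_z|\le\varepsilon^2$ give
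$$\varepsilon^{-1}\beta_z\cdot DW(Z_j(x_i))+c_j\le C\delta+o(1).$$
Because $DW$ is affine, $\sum t_iDW(Z_j(x_i))=p$ exactly. At points of differentiability, $p=DV_j(\zeta)$. Thus
$$\varepsilon^{-1}\beta_z\cdot DV_j+c_j\le C\delta+o(1)\qquad\text{a.e. in }B_\delta(\zeta_0)\cap E^\perp.\tag{4.7}$$

**Step 4: the envelopes agree up to $o(\varepsilon)$.** Fix $\zeta\in\Sigma^\delta$. Let $W$ be the paraboloid for $V_j$ at $\zeta$, and let $(t_i,x_i)$ be a minimizer for $V_{j'}(\zeta)$.

By (4.4) and (4.6), the points $Z_j(x_i)$ and $Z_{j'}(x_i)$ are within $C\varepsilon$ of each other and within $o(1)$ of $\zeta$. So $DW=o(1)$ on the segment joining them. Hence
$$F_{j'}(x_i)\ge F_j(x_i)-C\varepsilon^2\ge W(Z_j(x_i))-C\varepsilon^2\ge W(Z_{j'}(x_i))-o(\varepsilon).$$
By (4.5), $V_{j'}(\zeta)\ge V_j(\zeta)-o(\varepsilon)$. By symmetry,
$$V_j-V_{j'}=o(\varepsilon)\qquad\text{on }\Sigma^\delta.\tag{4.8}$$

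**Step 5: conclusion.** Fix one index $j'$ and a mollifier $\varrho$ on $E^\perp$ supported in $B_{\delta/2}$. Near $\Sigma$, define
$$\theta(x)=\varepsilon^{-1}(V_{j'}*\varrho)(\pi^\perp x)+Tp_0\cdot x,\qquad T>0.$$
By (4.8), $D(V_{j'}*\varrho)-D(V_j*\varrho)=o(\varepsilon)$ on $\pi^\perp\Sigma$. Mollify (4.7), and use (4.3) and $\beta_z\cdot p_0\le0$. For all $z\in\mathcal Z_\varepsilon$ and $x\in\Sigma$, we obtain
$$\beta_z\cdot D\theta(x)+\langle\hat a_z\rangle_z:M+\langle f_z(x,\cdot,r_0)\rangle_z\le C\delta+o(1).$$

Fix $\varepsilon$ so small that the last term is at most $\delta$. For $z\notin\mathcal Z_\varepsilon$, (2.6) gives $\beta_z\cdot p_0\le-c_1\tau_\varepsilon$. So the same inequality holds for those $z$ once $T$ is large. By (2.4), $\mathcal F(M,\Sigma,r_0)\le C\delta$. Let $\delta\to0$. ∎

When $E^\perp=\{0\}$, the same proof applies with $V_j=\min F_j$ and $p=0$.

**Lemma 12.** *If $0\in K$ and $\Omega$ has an exterior sphere at $x_0\in\partial\Omega$, then $u_*(x_0)\ge g(x_0)$.*

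*Proof.* Use orthonormal coordinates centered at $x_0$ in which $\omega(x)=x_n+k_0|x|^2\ge0$ on $\bar\Omega$, for some $k_0$. Put
$$P_0=-\omega-|x|^2+kx_n^2.$$
By Lemma 6, we can fix $k$ so that $A_z:D^2P_0\ge1$ whenever $|\beta_z|\le c_0/2$. Since $x_n^2\le2\omega^2+2k_0^2|x|^4$, we have $P_0\le-|x|^2/2$ on $\bar\Omega\cap\bar B_r$ for some $r>0$.

Let $P=g(x_0)-\eta+jP_0$, with $\eta>0$ and $j$ large. Choose $z=z_\varepsilon$ with $|\beta_z|\le\varepsilon^2$. Let $w$ be the uniformly bounded corrector of Lemma 6(i) for $D^2P$. Then
$$P_\varepsilon=P(X_z)+\varepsilon^2(w+d)(x/\varepsilon)$$
converges uniformly to $P$. For small $\varepsilon$ it satisfies $L_{z,\varepsilon}P_\varepsilon\ge j-C$ and $G_{z,\varepsilon}P_\varepsilon\ge\varepsilon$.

For large $j$, $P_\varepsilon$ is therefore a strict subsolution near $\bar\Omega\cap\bar B_r$. It lies below $g$ on $\partial\Omega\cap\bar B_r$, and below $-t_0S_\varepsilon$ near $\bar\Omega\cap\partial B_r$. So the function equal to $\max(P_\varepsilon,-t_0S_\varepsilon)$ in $B_r$, and to $-t_0S_\varepsilon$ elsewhere, is a lower barrier. This gives $u_*(x_0)\ge g(x_0)-\eta$. ∎

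## 5. Proof of Theorem 1

We need a standard regularization of supersolutions of convex equations; compare [8, 12].

**Lemma 13.** *Let $F(M,\xi,r)$ be convex and nondecreasing in $M$, nonincreasing in $r$, and Lipschitz in $(\xi,r)$ for bounded $r$, uniformly in $M$. Let $v$ be a bounded lower semicontinuous supersolution of $\max\{F(D^2v,\xi,v),h(Dv)\}=0$ in an open set $O\subset E$. Then an inf-convolution followed by a mollification, with parameters depending only on $\eta$ and a bound for $|v|$, gives a smooth $v^\eta$ with*
$$Dv^\eta\in N,\qquad F(D^2v^\eta,\xi,v^\eta)\le C\eta,\qquad\inf_{B_\eta(\xi)}v\le v^\eta(\xi)\le v(\xi)+\eta$$
*at all points $\xi\in O$ at distance greater than $\eta$ from $\partial O$.*

*Proof.* Put $v_\mu(\xi)=\inf_{\xi'}\{v(\xi')+|\xi-\xi'|^2/\mu\}$, with $\mu$ so small that minimizers lie within $\eta/2$ of $\xi$. This function is Lipschitz and semiconcave. At almost every $\xi$, its second-order jet is a subjet of $v$ at a minimizer $\xi'$, and $v(\xi')\le v_\mu(\xi)$. Hence $Dv_\mu\in N$ and $F(D^2v_\mu,\xi,v_\mu)\le C\eta$ almost everywhere.

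Mollify at a scale below $\eta/2$ on which $v_\mu$ varies by at most $\eta$. The singular part of $D^2v_\mu$ is nonpositive. So the conclusion follows from Jensen's inequality, the monotonicity of $F$ in $M$, and the convexity of $N$. ∎

### The case $0\in K$

Let $\Omega$ be convex. Suppose $\xi,\xi'\in\pi\Omega$ are close to each other and at distance at least $\rho$ from $\partial(\pi\Omega)$. Then $\xi'=(1-t)\xi+t\pi x_1$ for some $x_1\in\bar\Omega$, where $t=|\xi-\xi'|/\rho$. The map $x\mapsto(1-t)x+tx_1$ sends $\bar\Omega_\xi$ into $\bar\Omega_{\xi'}$. By (2.5) and symmetry, $\bar F$ is locally Lipschitz in $(\xi,r)$, uniformly in $M$.

Let $\mathcal S$ be the class of bounded lower semicontinuous supersolutions of (1.4) that satisfy (1.5).

**Step 1: every $\Gamma$-limit is $v\circ\pi$ for some $v\in\mathcal S$.** The slices of $\Omega$ are connected. So Lemma 10 gives $\underline u=v\circ\pi$ and $h(Dv)\le0$. Lemma 12 gives (1.5), and approaching $\partial\Omega$ within a slice gives $v\ge\bar g$.

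Suppose a quadratic $P$ touches $v$ from below at $\xi_0$. Apply Proposition 11 to the contractions of $\bar\Omega_{\xi_0}$ about a point of $\Omega\cap\pi^{-1}(\xi_0)$. By (2.5), $\bar F(D^2P,\xi_0,v(\xi_0))\le0$.

**Step 2: approximation by admissible functions.** Let $v\in\mathcal S$, $x_0\in\Omega$ and $\eta'>0$. We construct a function $\psi$ of $\pi x$, admissible on $\bar\Omega$, with
$$\psi>g\ \text{ on }\partial\Omega,\qquad\psi(x_0)\le v(\pi x_0)+C\eta'.\tag{5.1}$$

To simplify notation, take $x_0=0$. For $t<1$ close to $1$, apply Lemma 13 on a neighborhood of $t\pi\bar\Omega$ that is compactly contained in $\pi\Omega$. Take $\eta\le1-t$ so small that $\bar F(D^2v^\eta,\xi,v^\eta)\le1-t$ near $t\pi\bar\Omega$ and $B_\eta(tx)\subset\Omega$ for all $x\in\bar\Omega$. Put
$$\psi_t(x)=t^{-2}v^\eta(t\pi x).$$
Then $D\psi_t\in N$. Since $t\bar\Omega_\xi\subset\bar\Omega_{t\xi}$, (2.5) gives
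$$\mathcal F(D^2\psi_t,\bar\Omega_\xi,\psi_t)\le C(1-t)\qquad\text{for all }\xi\in\pi\bar\Omega,$$
with $\psi_t$ and its Hessian evaluated on that slice. As $t\to1$, we have $\psi_t(0)\le v(0)+o(1)$. By (1.5) and compactness, also $\psi_t\ge g-o(1)$ on $\partial\Omega$. By (2.7), $\psi=\psi_t+\eta's$ has the required properties for $t$ close to $1$.

**Step 3: convergence.** Proposition 8 turns $\psi$ into upper barriers. So $u^*\le v\circ\pi$ in $\Omega$ for every $v\in\mathcal S$. By Step 1, $u^*$ lies below every $\Gamma$-limit, and hence $u^*\le u_*$. This gives locally uniform convergence to a continuous function $\bar u\circ\pi$, where $\bar u$ is the least element of $\mathcal S$.

**Step 4: $\bar u$ is a subsolution.** Otherwise, some smooth $\chi$ touches $\bar u$ strictly from above at a point $\xi_0$ where all three terms of (1.4) are negative. Note that $\bar g$ is upper semicontinuous. For a small closed ball $B\subset\pi\Omega$ about $\xi_0$ and a small $\eta>0$, the function $\psi_0=\chi\circ\pi-\eta$ then has three properties:

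* it is admissible on $\bar\Omega\cap\pi^{-1}B$;
* it exceeds $g$ on $\partial\Omega\cap\pi^{-1}B$;
* it exceeds $\bar u\circ\pi$ on $\pi^{-1}(\partial B)$.

By Step 2 and compactness, there are $\psi_1,\dots,\psi_k$ as in (5.1) with $\min_{i\ge1}\psi_i<\psi_0$ on $\bar\Omega\cap\pi^{-1}(\partial B)$. Apply Proposition 8 to each $\psi_i$ and take the minimum, using $\psi_0$ only over $B$. The result is an upper barrier. It gives $\bar u(\xi_0)\le\chi(\xi_0)-\eta$, a contradiction.

### The case $0\notin K$

Let $u$ be the function in Theorem 1(a). Here $\mathcal C=[0,\infty)K$.

**Upper bound.** The functions
$$x\mapsto\max_{x'\in\partial\Omega}\{g(x')-j\operatorname{dist}(x'-x,\mathcal C)\}$$
are Lipschitz, nonincreasing along $\mathcal C$, and at least $g$ on $\partial\Omega$. They decrease to $u$ in $\Omega$ as $j\to\infty$. Mollify them and add a small positive multiple of $C+p\cdot x$, where $H(p)<0$. It follows that it suffices to prove $u^*\le\psi$ for every smooth $\psi$ with $H(D\psi)<0$ on $\bar\Omega$ and $\psi>g$ on $\partial\Omega$.

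For such $\psi$, Lemma 5 and the patching in Proposition 8 give $w(x,y)$ and $\eta>0$ with
$$L^\alpha_yw+b^\alpha\cdot D\psi\le-\eta,\qquad\gamma^\alpha\cdot(D\psi+D_yw)\le-\eta.$$
Then $\Psi=\psi+\varepsilon w(x,x/\varepsilon)$ satisfies $L^\alpha_\varepsilon\Psi\le C-\eta/\varepsilon$ and $G^\alpha_\varepsilon\Psi\le C\varepsilon-\eta$. So it is an upper barrier for small $\varepsilon$.

**Lower bound.** Fix $z$ and $x_0\in\Omega$. The line $x_0+\mathbb R\beta_z$ meets $\partial\Omega$ at exactly two points. Let $x_1$ be the one in the direction $\beta_z$. For $\eta>0$ and large $j$,
$$\psi(x)=g(x_1)-\eta-j\operatorname{dist}(x,x_0+\mathbb R\beta_z)^2-\eta e^{-j\beta_z\cdot(x-x_0)}$$
satisfies $\psi<g$ on $\partial\Omega$ and $\beta_z\cdot D\psi>0$.

By (2.3), $\psi(X_z)+\varepsilon^2d(x/\varepsilon)$ is a lower barrier for small $\varepsilon$. Hence $u_*(x_0)\ge g(x_1)-2\eta$. The drifts $\beta_z$ are dense in $K$, and $x_1$ depends continuously on the direction. So $u_*\ge u$. This completes the proof of Theorem 1. ∎

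## 6. Proof of Theorem 2

**(a)** Here $N=E=\mathbb R^n$, slices are points, and $\Phi_z=\Phi$ for all $z$ by Lemma 7. By (2.4) and Lemma 6,
$$\bar F(M,x,r)=\sup_z\{A_z:M+\langle f_z(x,\cdot,r)\rangle_z\},\qquad c_0I\le A_z\le CI.$$

The function $u_*$ is a supersolution. To see this, apply Proposition 11 to a $\Gamma$-limit that equals $u_*$ at the touching point.

The function $u^*$ is a subsolution. Suppose instead that $\chi$ touches $u^*$ strictly from above at $x_0$, with $\bar F(D^2\chi,x_0,\chi)<0$. Then, for small $\eta>0$, $\chi-\eta$ is admissible on a small closed ball and exceeds $u^*$ on its boundary. Proposition 8 and the maximum principle give $u^*(x_0)\le\chi(x_0)-\eta$, which is absurd.

On $\partial\Omega$, Lemma 12 gives $u_*\ge g$. In the notation of its proof, $g(x_0)+\eta-jP_0$ is admissible on $\bar\Omega\cap\bar B_r$ for large $j$. Correct it by Proposition 8 and take the minimum with $t_0S_\varepsilon$. This gives an upper barrier, so $u^*\le g$ on $\partial\Omega$.

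By (2.7), $u_*+\eta s$ is a strict supersolution. The comparison principle [8] now gives $u^*\le u_*$ on $\bar\Omega$. Uniform convergence follows, and uniqueness follows in the same way.

**(b)** Define
$$\mathcal U^t=\inf\{\psi:\ \psi\text{ is admissible on }\overline{\Omega^t}\text{ and }\psi>g\text{ on }\partial\Omega^t\}.\tag{6.1}$$
Large multiples of $s$ belong to this class. For the solutions in $\Omega^t$, Proposition 8 gives $u^*\le\mathcal U^t$. So $\mathcal U^t$ is bounded and upper semicontinuous.

Let $t'<t$, and let $\underline u$ be a $\Gamma$-limit in $\Omega^t$. Regularize $\underline u$ in $\mathbb R^n$ as in Lemma 13, with $5\eta<\operatorname{dist}(\Omega^{t'},\partial\Omega^t)$.

Consider the slice of $\overline{\Omega^{t'}}$ over some $\xi$. Its open $2\eta$-neighborhood in $\pi^{-1}(\xi)$ has finitely many components $O$. These split the slice into disjoint compact pieces $\Sigma$. On each tube $O+(B_{2\eta}\cap E)$, Lemma 10 gives $\underline u=v\circ\pi$ for some $v$. By Proposition 11 and (2.5), Lemma 13 applies to $v$ with
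$$F(M,\xi',r)=\mathcal F(M,\Sigma+\xi'-\xi,r),$$
and its constant is independent of $\Sigma$, $t'$ and $\eta$. Near $\Sigma$ we have $\underline u^\eta=v^\eta\circ\pi$, where the mollifier on $E$ is the marginal of the one on $\mathbb R^n$.

By (2.7), $\underline u^\eta+\eta's$ is therefore admissible on $\overline{\Omega^{t'}}$ whenever $\eta'>C\eta$. By Lemma 12, it exceeds $g$ on $\partial\Omega^{t'}$ if $t'$ is close to $t$, depending on $\eta'$ but not on $\underline u$. Hence $\mathcal U^{t'}\le u_*+o(1)$ uniformly on $\Omega^{t'}$ as $t'\uparrow t$. With $J(t)=\int_{\Omega^t}\mathcal U^t$, we obtain
$$\limsup_{t'\uparrow t}J(t')\le\int_{\Omega^t}u_*\le\int_{\Omega^t}u^*\le J(t).$$

If the outer terms differ, there are rationals $a<t$ and $c$ with $J<c$ on $(a,t)$ and $J(t)>c$. The pair $(a,c)$ determines $t$, so this happens for at most countably many $t$. For all other $t$, $u_*=u^*=\mathcal U^t$ almost everywhere. Dominated convergence finishes the proof. ∎

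## 7. Proof of Theorem 3

Let $\vartheta(t)=\sin\big((1+t^2)^{1/4}\big)$. For small $\delta\in(0,1/10]$, define
$$F(M)=\Big(1+\delta\,\vartheta\Big(\log\frac{|M|}{|\operatorname{tr}M|}\Big)\Big)\operatorname{tr}M,$$
where $|M|$ is the Frobenius norm and $F(M)=0$ if $\operatorname{tr}M=0$. This function is continuous, and $|DF-I|\le C\delta$ where $\operatorname{tr}M\ne0$. So it is uniformly elliptic. It clearly has the stated symmetries.

Let $\Phi$, $Q$, $A$ and $\langle\cdot\rangle$ be the objects of Section 2 for the Laplacian with the Neumann condition. Here the densities are constant, $\beta=0$, and $A$ is positive definite. Since $p\cdot\Phi$ is harmonic, $F(D^2(p\cdot\Phi))=0$ for every $p$. So the compatibility condition holds.

We take $\varepsilon=1/k$ with $k$ odd. The holes then avoid $\partial\Omega$, so the problem has a unique continuous viscosity solution and a comparison principle [8, 10]. Within this sequence, choose subsequences $\varepsilon^\pm$ along which $\vartheta(\log(1/\varepsilon))\to\pm1$. Since $\vartheta'\to0$ at infinity, also $\vartheta(\log(1/\varepsilon)+O(1))\to\pm1$ along them.

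Let $g=\exp(x_1/\sqrt{A_{11}})$, so that $A:D^2g=g$.

The function $D^2\Phi_1$ is analytic in $U$. It is not identically zero, because $y_1$ violates the Neumann condition. So its zero set is null. We can therefore choose $\tau>0$ and a smooth periodic $\chi$ with
$$0\le\chi\le4\delta,\qquad\chi=4\delta\ \text{ on }\{|D^2\Phi_1|\le\tau\},\qquad\langle\chi\rangle\le\delta/4.$$
Let $w$ and $w_0$ be periodic solutions of $\Delta w=A-Q$ and $\Delta w_0=\chi-\langle\chi\rangle$, with zero Neumann data. For small $\eta>0$, put $\psi_\pm=g\pm\eta(\frac18-|x|^2)$ and
$$\Psi_\pm=\psi_\pm(\varepsilon\Phi)+\varepsilon^2w:D^2\psi_\pm\pm\varepsilon^2gw_0\pm\varepsilon^{5/2}d,$$
where $\Phi,w,w_0,d$ are evaluated at $x/\varepsilon$.

For small $\varepsilon$, we have $\pm\partial_\nu\Psi_\pm>0$ on the holes, and $\Psi_+<g<\Psi_-$ on $\partial\Omega$. Moreover,
$$\Delta\Psi_\pm=g\big(1\pm(\chi-\langle\chi\rangle)\big)+O(\eta+\varepsilon^{1/2}),\qquad\varepsilon D^2\Psi_\pm=\partial_1g\,D^2\Phi_1+O(\eta+\varepsilon).$$

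Where $|D^2\Phi_1|>\tau$, the ratio $|D^2\Psi_\pm|/\Delta\Psi_\pm$ is comparable to $1/\varepsilon$, provided $\eta$ is small. There, $F(D^2\Psi_\pm)=(1\pm\delta+o(1))\Delta\Psi_\pm$ along $\varepsilon^\pm$. Elsewhere, $\chi-\langle\chi\rangle\ge15\delta/4$, and the factor multiplying $\Delta\Psi_\pm$ lies in $[1-\delta,1+\delta]$. In both regions,
$$\pm\big(F(D^2\Psi_\pm)-\Psi_\pm\big)\ge\tfrac\delta2g-C\eta-o(1)\qquad\text{along }\varepsilon^\pm.$$

Fix $\eta$ so small that the right side is eventually positive. Comparison gives $u_{\varepsilon^+}\ge\Psi_+$ and $u_{\varepsilon^-}\le\Psi_-$. Hence, uniformly on the perforated ball $B_{1/4}$,
$$u_{\varepsilon^+}\ge g+\eta/16-o(1),\qquad u_{\varepsilon^-}\le g-\eta/16+o(1).$$
So $u_\varepsilon$ has no limit. ∎

## 8. Existence of solutions of (1.1)

Fix $\varepsilon$ as in Corollary 9. Work on $\varepsilon\bar U/k\varepsilon\mathbb Z^n$ with $k$ large, after cutting off $f^\alpha$ and $g$ far from $\bar\Omega$. Let $\omega\ge0$ be smooth and vanish exactly on $\bar\Omega$. Choose smooth $g_j\to g$ uniformly, with $g_j/j\to0$ in $C^\infty$. By (T2), there are classical solutions of
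$$\sup_\alpha\{L^\alpha_\varepsilon u_j+f^\alpha(x,x/\varepsilon,u_j)\}=(j\omega+1/j)(u_j-g_j),\qquad\sup_\alpha G^\alpha_\varepsilon u_j=0.$$

Put $m_j=1+\|u_j\|_\infty+\|g\|_\infty$. We claim that $|u_j-g|=o(m_j)$ on each compact set $\Lambda$ disjoint from $\bar\Omega$.

Any continuous function can be approximated within $\eta$ by a smooth $\zeta$ with $\sup_\alpha G^\alpha_\varepsilon\zeta<0$: mollify it, and add a thin boundary layer. Let $\zeta_1$ approximate $g$ in this way. Let $\zeta_2$ approximate a nonnegative function that equals $0$ on $\Lambda$ and $2$ near $\bar\Omega$. A positive maximum of $u_j-\zeta_1-m_j\zeta_2$ must occur in $\varepsilon U$, at a point where $\omega\ge c>0$. There the equation gives $u_j-g_j\le C_\eta m_j/j$. So $u_j-g\le(C\eta+o(1))m_j$ on $\Lambda$. The lower bound is symmetric, and the claim follows.

Comparison with $\pm tS_\varepsilon$ on a neighborhood of $\bar\Omega$ now gives $m_j\le C+o(m_j)$. So the $u_j$ are bounded, and $u_j\to g$ locally uniformly outside $\bar\Omega$. By (T2), a subsequence converges in $\Omega_\varepsilon$ to a classical solution $u_\varepsilon$.

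Finally, let $\Psi$ be an upper barrier. On a thin neighborhood of $\bar\Omega$, it exceeds $g$ outside $\Omega$. For large $j$, it is therefore locally a minimum of strict supersolutions of the penalized equation there, and it exceeds $u_j$ on the outer boundary. Hence $u_j\le\Psi$, and so $u_\varepsilon\le\Psi$. Lower barriers are treated in the same way. ∎
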